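# Two opposite effects of screening on the relaxation dynamics in the Coulomb glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of a two-dimensional lattice Coulomb glass near a metallic plate is studied analytically, using the mean-field dynamical matrix with nearest-neighbor hopping. The results hold in every stable self-consistent state and for every plate distance $d\ge1/2$, including the unscreened case $d=\infty$. At strong disorder $W$ and low temperature $T$, the relaxation function, smoothed in $x=T\ln t/W$, is $\Phi(x)+\Psi_d(x)/W$ up to smaller terms. Both functions are determined by an invasion percolation problem. The first does not depend on the interaction and gives logarithmic decay with slope $(293/112)T/W$. The second shows that at small $x$ the plate lowers the relaxation function by $1/(4W\sqrt{1+4d^2})$, although the smoothed density of states does not change at this order. At the longest times the effect is reversed. The relaxation time of an $L\times L$ sample grows as $L+L^2/d$, and the plate turns a $t^{-2}$ tail into a slower $1/(dt)$ tail.

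## I. INTRODUCTION

Electron glasses relax logarithmically over many decades in time. Long-range interactions open a Coulomb gap in their density of states (DOS) [1], and this gap is often held responsible for the slow dynamics. Yet Ovadyahu found that the slow dynamics survive when a nearby metallic plate screens the interaction [2].

Amir, Oreg and Imry linearized the mean-field rate equations about a local equilibrium and found relaxation rates distributed roughly as $1/\lambda$ [3]. They argued that this does not require interactions, and supported dropping the Coulomb part of the dynamical matrix by a phase-space argument and by numerics. Analytical work followed for distance matrices, which contain neither site energies nor interactions [4,5]. The full matrix has been studied numerically [6–8].

The closest work is that of Bhandari, Malik and Schechter [7], who diagonalized this matrix on a $40\times40$ lattice with and without a plate. They observed logarithmic decay, then a weak power law, and finally exponential decay. Screening made the relaxation faster, but mattered little at strong disorder. They attributed its effect to the filling of the Coulomb gap.

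Here we derive the effect of screening in the self-consistent interacting model, with error bounds that are uniform in system size and plate distance. We obtain the strong-disorder relaxation law and its first interaction correction (Theorem 2 and Proposition 1). This correction is not accounted for by the DOS. We also determine the dependence of every eigenvalue on $L$ and $d$ up to bounded factors (Theorem 3), which shows that screening ultimately slows the relaxation. Both results rest on a bound for the Hartree energies of all metastable states (Theorem 1).

Several ingredients are known. The forest and spanning-tree description of the low-temperature spectrum of a fixed Markov chain is due to Wentzell and to Cameron [9,10]. We need a version that is uniform in size and includes the Coulomb term. Maxwell relaxation and diffusion of charge in a two-dimensional conducting continuum are classical [11,12]. We prove the corresponding bounds for the disordered microscopic matrix.

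The Hamiltonian on an $L\times L$ square $\Lambda$, with $N=L^2$ sites and open boundaries, is

$$
\mathcal H=\sum_i\phi_in_i+\frac12\sum_{i\ne k}J_{ik}\left(n_i-\tfrac12\right)\left(n_k-\tfrac12\right),\qquad J_{ik}=\frac1{r_{ik}}-\frac1{\sqrt{r_{ik}^2+4d^2}} .\tag{1}
$$

The $\phi_i$ are independent and uniform on $[-W/2,W/2]$. We set $J_{ii}=0$ and write $J_r$ for the coupling at distance $r$. Throughout, $1/2\le d\le\infty$, $W\ge2$ and $T=1/\beta\le1$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants, for numbers or quadratic forms. The disorder average is $\mathbb E$.

Section II A treats the local equilibrium states and Sec. II B the dynamics. Section III discusses the results and their limits.

## II. RESULTS

### A. Local equilibrium

Write the mean occupations as $f_i=\frac12+q_i$. The Hartree equations are

$$
q_i=Q(\varepsilon_i)\equiv-\tfrac12\tanh(\beta\varepsilon_i/2),\qquad \varepsilon=\phi+\psi,\qquad\psi=Jq .\tag{2}
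$$

Let $D$ be the diagonal matrix with entries $T/[f_i(1-f_i)]$. A solution is *stable* if the free-energy Hessian $D+J$ is nonnegative, as it is at every local minimum. There may be many solutions. In disorder averages, one may be selected by any measurable rule.

We first replace $J$ by a kernel with a maximum principle.

**Lemma 1.** One can write $J=G+R$, with $G$ a symmetric translation-invariant kernel on $\mathbb Z^2$, so that:

(a) $\sum_k|R_{ik}|\le b$, where $b$ is an absolute constant.

(b) If a charge distribution $\rho$ is supported in $\Lambda$ and $\max_\Lambda G\rho>0$, this maximum is attained at a site with $\rho_i>0$.

(c) $0\le G_{ik}\le C/(1+r_{ik})$, and $\hat G(\mathbf k)\asymp[\mu(\mathbf k)+d^{-2}]^{-1/2}$, where $\mu(\mathbf k)=4-2\cos k_1-2\cos k_2$.

*Proof.* Let $G_3$ be $4\pi$ times the Green function of the lattice Laplacian on $\mathbb Z^3$. It satisfies $G_3(\mathbf r)=1/r+O(r^{-3})$ (Ref. [13], Theorem 4.3.1). Put $m=\lceil2d\rceil$ and

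$$G(\mathbf r)=G_3(\mathbf r,0)-G_3(\mathbf r,m),$$

omitting the second term if $d=\infty$. The error $O(r^{-3})$ is summable over the plane. Replacing $2d$ by $m$ costs at most $Cm(r^2+m^2)^{-3/2}$, whose sum is also bounded. This gives (a).

For (b), extend $G\rho$ to the potential in $\mathbb Z^3$ of $\rho$ at height $0$ and $-\rho$ at height $-m$. This potential tends to zero at infinity and is odd about the plane $z=-m/2$. Among its maximizers in $z>-m/2$, take a highest one. No neighbor has a larger value, since a neighbor outside the half-space has the value zero or minus the maximum. The neighbor above has a strictly smaller value. By Poisson's equation, the point carries positive charge.

Applying (b) to a single negative charge gives $G_{ik}\ge0$, and the upper bound follows from $G(\mathbf r)\le G_3(\mathbf r,0)$. Integration over the vertical wave number gives $\hat G=2\pi(1-e^{-m\nu})/\sinh\nu$, where $2\cosh\nu-2=\mu$. Hence $\hat G\asymp\min(m,\mu^{-1/2})$. ∎

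**Theorem 1.** There is a field $U(\phi)$ such that every solution of Eq. (2) satisfies $|\psi_i-U_i|\le b$ at every site. Moreover,

$$|U_i|\le W/2,\qquad \mathbb E\,U_i^2\le C\ln W .\tag{3}$$

Thus the Hartree energies of any two metastable states differ by at most $2b$, whatever $L$, $W$, $T$ and $d$ are. The logarithm in Eq. (3) is the one expected from linear screening.

*Proof.* Consider the auxiliary equation $q=Q(\phi+U)$, $U=Gq$, for an arbitrary field $\phi$. It has a solution by Brouwer's theorem. Take solutions for two fields $\phi,\phi'$. If $U-U'$ has a positive maximum, Lemma 1(b) gives a maximizer with $q_i>q_i'$. Since $Q$ decreases, $\phi_i+U_i<\phi_i'+U_i'$ there. Therefore

$$\max_i(U_i-U_i')\le\max_i(\phi_i'-\phi_i)_+ .\tag{4}$$

This proves uniqueness. Since $G$ is positive definite, $U(\phi)$ is smooth by the implicit function theorem.

Comparison with $\phi'=0$ gives $|U_i|\le W/2$. A solution of Eq. (2) solves the auxiliary equation with the field $\phi+Rq$, and $|(Rq)_i|\le b/2$. So Eq. (4) gives $|\psi_i-U_i|\le b$.

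Equation (4) also shows that $U_i$ is nonincreasing in each $\phi_k$, and that $\sum_k(-\partial U_i/\partial\phi_k)\le1$. Let $o_k$ be the drop in $U_i$ when $\phi_k$ runs from $-W/2$ to $W/2$ with the other fields fixed. Then

$$\sum_k\mathbb E\,o_k=W\sum_k\mathbb E\left(-\frac{\partial U_i}{\partial\phi_k}\right)\le W .$$

During this change all $q_j$ with $j\ne k$ increase, and $q_k$ changes by at most one. Hence $o_k\le G_{ik}$. The Efron–Stein inequality [14] bounds the variance by the sum of the expected one-variable conditional variances, so

$$\operatorname{Var}U_i\le\sum_k\mathbb E\,o_k^2\le\sum_{r_{ik}\le W}G_{ik}^2+\frac CW\sum_k\mathbb E\,o_k\le C\ln W .$$

Finally, $\mathbb E\,U_i=0$ because $U$ is odd in $\phi$. ∎

Let $s_i=\operatorname{sgn}\phi_i$. The next lemma says that, when tested against local quantities, $\psi$ may be replaced by the potential $-Js/2$ of the noninteracting ground state.

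**Lemma 2.** Let $L\ge W$ and $1\le\ell\le W^{1/8}$. Suppose that $|g_i|\le C$, that $\mathbb E\,g_i=0$, and that $g_i$ depends only on the disorder within distance $C\ell$ of $i$. Then

$$\left|\mathbb E\langle g,\psi+\tfrac12Js\rangle\right|\le CNW^{-1/5}.$$

*Proof.* Put $\delta=q+s/2$, so that $\psi+Js/2=J\delta$. If $|\phi_i|>2W^{1/3}$ and $|\psi_i|\le W^{1/3}$, then $|\delta_i|\le\exp(-W^{1/3})$. Theorem 1 and Chebyshev's inequality therefore give $\mathbb E\,\delta_i^2\le CW^{-2/3}\ln W$.

Divide $\Lambda$ into blocks with sides of order $W$, and let $P$ average over each block. Then

$$\langle g,J\delta\rangle=\langle Pg,\psi\rangle+\tfrac12\langle Pg,Js\rangle+\langle J(1-P)g,\delta\rangle .$$

The covariance matrix of $g$ has norm at most $C\ell^2$. Thus $\mathbb E\|Mg\|^2\le C\ell^2\operatorname{Tr}M^{\mathsf T}M$ for any fixed matrix $M$.

Since $\operatorname{Tr}P\le CN/W^2$, the first term has expectation $O(N\ell\sqrt{\ln W}/W)$. In the second term, $|(PJ)_{ik}|\le C/W$ and $\mathbb E\,g_is_k=0$ for $r_{ik}>C\ell$. Its expectation is $O(N\ell^2/W)$.

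For the third term, consider one row of $J(1-P)$. Blocks within distance $W$ contribute $O(\ln W)$ to its squared norm. Entries in more distant blocks are $O(W/r^2)$ and contribute $O(1)$. By the Cauchy–Schwarz inequality the expectation is $O(N\ell W^{-1/3}\ln W)$. All three bounds are $O(NW^{-1/5})$. ∎

We use the scaled variables $y=\phi/W$ and $\eta=\psi/W$. For a smooth even function $F$ with bounded derivatives, expand $F(y_i+\eta_i)$ and apply Lemma 2 to $g_i=F'(y_i)$. Because $J_{ii}=0$, we have $\mathbb E\langle g,Js\rangle=0$, and so

$$\frac1N\sum_i\mathbb E\,F(\varepsilon_i/W)=\int_{-1/2}^{1/2}F(y)\,dy+O(W^{-6/5}).\tag{5}$$

The distribution of $|\varepsilon_i|/W$, smoothed in this way, has no correction of order $1/W$, with or without screening.

### B. Relaxation dynamics

A small deviation from a stable state obeys $\delta\dot n=-A\,\delta n$. We take the matrix of Ref. [7], Eq. (9), in the limit of short localization length, where only nearest-neighbor hops remain. In units of the nearest-neighbor attempt rate,

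$$
\Gamma_{ik}=\frac{f_i(1-f_k)}{1+e^{\beta(\varepsilon_k-\varepsilon_i)}}=\Gamma_{ki}\quad(r_{ik}=1),\qquad\Gamma_{ik}=0\ \text{ otherwise},
$$

$$
A_{ii}=\sum_k\frac{\Gamma_{ik}}{f_i(1-f_i)},\qquad A_{il}=-\frac{\Gamma_{li}}{f_l(1-f_l)}-\beta\sum_{k\ne i,l}\Gamma_{ik}(J_{kl}-J_{il}).\tag{6}
$$

Let $K$ be the nonnegative graph Laplacian with conductances $\beta\Gamma_{ik}$. Comparing entries shows that

$$A=KH,\qquad H=D+J+J_1,$$

where scalars stand for multiples of the identity. Put $\theta=J_1/(b+1)$, and note that $1-2^{-1/2}\le J_1\le1$. Stability and Lemma 1(a) give $H\ge\theta(D+G-b)+J_1$. They also give $H\le D+G+b+1$. Hence

$$H\asymp D+G+1 .\tag{7}$$

The eigenvalues of $A$ are thus real, $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$. We study the Laplace transform of their distribution,

$$S(t)=\frac1N\sum_ne^{-\lambda_nt}=\frac1N\operatorname{Tr}e^{-At}.$$

This is the fraction of a small added charge found on its initial site at time $t$, averaged over sites.

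#### 1. Activation barriers

For a set of site energies $e$, call $|e_i|$ the *height* of site $i$. Give each bond the usual hopping energy [15]

$$E_{ik}=\begin{cases}\max(|e_i|,|e_k|),&e_ie_k\ge0,\\ |e_i|+|e_k|,&e_ie_k<0.\end{cases}$$

Define the barrier of site $v$ by

$$X_v(e)=\min_{\text{paths}}\ \max_{ik\in\text{path}}E_{ik}-|e_v| ,\tag{8}$$

where the paths lead from $v$ to any site of lower height. Ties are broken in a fixed order, and the lowest site has $X_v=\infty$.

**Lemma 3.** Let $B_n=T\ln(1/\lambda_n)$. For every stable state and every real $a$,

$$\Big|\sum_n(a-B_n)_+-\sum_v\big(a-X_v(\varepsilon)\big)_+\Big|\le CNT\ln(2/T).$$

*Proof.* Put $\zeta=e^{\beta a}$. The first sum differs from $T\ln\det(1+\zeta KH)$ by at most $NT\ln2$. This determinant is increasing in $H$. By Eq. (7), we may replace $H$ by $H'=D+G+1$ at a cost $O(NT)$. Next,

$$\det(1+\zeta KD)\le\det(1+\zeta KH')=\det H'\,\det(H'^{-1}+\zeta K)\le\frac{\det H'}{\det D}\,\det(1+\zeta KD).$$

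Hadamard's inequality and $D\ge4T$ bound the last ratio by $(1+C\beta)^N$. It remains to evaluate $T\ln\det(1+\zeta KD)$.

By the matrix-forest theorem [16], this determinant is a sum over rooted spanning forests of the lattice. Each non-root site $v$, with parent $k$, contributes the factor

$$\frac{\zeta\,\Gamma_{vk}}{f_v(1-f_v)}\asymp e^{\beta(a+|\varepsilon_v|-E_{vk})}.$$

There are at most $5^N$ forests. Up to $O(NT)$, the required quantity is therefore

$$\max_{\text{forests}}\ \sum_{v\text{ non-root}}(a+|\varepsilon_v|-E_{vk}).\tag{9}$$

Join an extra vertex to each site $v$ by an edge of weight $a+|\varepsilon_v|$. Then (9) equals $\sum_v(a+|\varepsilon_v|)$ minus the weight of a minimum spanning tree of the enlarged graph.

Keep only the edges of weight at most $h$. The number of tree edges heavier than $h$ equals the number of resulting components that miss the extra vertex. Label these components by their lowest sites. Site $v$ is such a label exactly when $h<|\varepsilon_v|+\min(a,X_v)$. The tree weight is thus $\sum_v[|\varepsilon_v|+\min(a,X_v)]$, and (9) equals $\sum_v(a-X_v)_+$. ∎

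Fix a compactly supported $C^1$ function $w$, and define

$$F(x)=\int_{-\infty}^xw,\qquad \mathcal F(e)=\sum_vF(X_v(e)).$$

We have $F(x)=F(\infty)+\int w'(a)(a-x)_+\,da$. Together with (9), this shows that $\mathcal F$ is Lipschitz in $e$. Also,

$$\int w(x)\exp\left(-\lambda_ne^{\beta Wx}\right)dx=F(B_n/W)+O_w(T/W).$$

Lemma 3 now gives

$$\int w(x)\,S(e^{\beta Wx})\,dx=\frac{\mathcal F(y+\eta)}N+O_w\!\left(\frac{T\ln(2/T)}W\right).\tag{10}$$

#### 2. Strong disorder

For independent $y_i$, uniform on $[-\frac12,\frac12]$, the barrier can be found by invasion percolation [17]. Start with $v$ invaded and $h=|y_v|$, and repeat two steps.

1. Reveal, one at a time, the unrevealed neighbors of the last invaded site $j$. Stop if one of them has the sign of $y_j$ and is lower than $v$.
2. Invade across the bond of least energy leaving the invaded set. Raise $h$ to that energy if it is larger. Stop if the new site is lower than $v$.

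At the stop, $X_v=h-|y_v|$. Indeed, every path to a lower site must leave each earlier invaded set, and we have found such a path with all energies at most $h$.

Each newly revealed site stops the process in step 1 with conditional probability $|y_v|$. The number $n_v$ of newly revealed sites therefore satisfies

$$\Pr(n_v>n)\le2\int_0^{1/2}(1-u)^n\,du\le\frac2{n+1}.\tag{11}$$

Almost surely $X_v$, when finite, is locally linear in $y$ and involves at most three sites. Define

$$V_v=-\frac12\sum_i\frac{\partial X_v}{\partial y_i}\sum_{k\text{ revealed}}J_{ik}s_k ,\tag{12}$$

counting $v$ as revealed. Since $J_r\le1/r$, we have $|V_v|\le C\sqrt{n_v}$, which is integrable by Eq. (11). Let $X,V$ denote these variables at the origin of the infinite lattice, and put

$$\Phi(x)=\Pr(X>x),\qquad\Psi_d(x)\,dx=\mathbb E[V;\,X\in dx].$$

Here $\Psi_d$ is understood as a finite signed measure. It is linear in $J$, while $\Phi$ contains no parameter.

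**Theorem 2.** For $L\ge W^2$, every $d\in[1/2,\infty]$ and every selection of stable states,

$$\left|\int w(x)\left[\mathbb E\,S(e^{\beta Wx})-\Phi(x)-\frac{\Psi_d(x)}W\right]dx\right|\le\frac{C_w}W\left[T\ln\frac2T+W^{-1/17}\right],\tag{13}$$

where $C_w$ depends only on $w$.

*Proof.* By Eq. (10), we must expand $\mathcal F(y+\eta)$. The difficulty is that $\eta$ depends on all of the disorder and on the selected state.

*Step 1: a deterministic bound.* Insert the bonds in order of increasing energy. Each insertion merges at most two clusters, so at most one site ceases to be the lowest in its cluster. Thus every finite barrier has the form $X_v=E_{ik}-|e_v|$, with a different bond $ik$ for each $v$. (This is the elder rule of persistent homology; see Ref. [18] for its use in stability estimates.)

Along the segment $y+t\eta$, $0\le t\le1$, this assignment changes only finitely often. Each site belongs to at most four bonds. Away from the changes, therefore,

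$$\sum_v\left|\frac{dX_v}{dt}\right|^2\le C\|\eta\|^2 .\tag{14}$$

Likewise, $\sum_v|\partial X_v/\partial y_i|\le5$ almost surely.

*Step 2: linearization.* Set $\ell=\lfloor W^{1/8}\rfloor$ and $\gamma=\ell^{-6}$. Consider the box of half-side $\ell$ about $v$. Its *levels* are zero, the heights of its sites, and the sums of neighboring heights.

Call $v$ *regular* if the box lies in $\Lambda$, if $n_v<\ell$, and if all these levels are more than $\gamma$ apart. The last condition fails with probability at most $C\ell^4\gamma$, since the heights are independent and uniform. Call $v$ *good* if it is regular and $|\eta_i|\le\gamma/4$ throughout its box. By Eq. (11) and Theorem 1, the expected fraction of sites that are not good is at most

$$C\left(\frac\ell L+\frac1\ell+\ell^4\gamma+\frac{\ell^2\ln W}{\gamma^2W^2}\right)\le\frac C\ell .$$

At a good site, no sign and no ordering of levels changes along the segment. The invasion takes the same course, and $X_v$ is linear in $t$. Define

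$$g_i=\sum_{v\text{ regular}}w(X_v)\frac{\partial X_v}{\partial y_i},$$

evaluated at $y$. By Eq. (14), the Taylor remainders at good sites total at most $C_w\|\eta\|^2$.

Let $\mathcal B$ be the set of the other sites. Their total contribution to $\mathcal F$ is continuous in $t$, since both $\mathcal F$ and the good part are. By Eq. (14), it changes by at most $C_w|\mathcal B|^{1/2}\|\eta\|$. The same bound holds for their contribution to $\langle g,\eta\rangle$. Since $\mathbb E\|\eta\|^2\le CN\ln W/W^2$,

$$\mathbb E\left|\mathcal F(y+\eta)-\mathcal F(y)-\langle g,\eta\rangle\right|\le C_w\frac NW\sqrt{\frac{\ln W}\ell}\le C_wNW^{-1-1/17}.$$

*Step 3: averaging.* The variable $g_i$ is bounded, has range $C\ell$, and is odd under $y\to-y$. Lemma 2 gives

$$\mathbb E\langle g,\eta\rangle=-\frac1{2W}\,\mathbb E\langle g,Js\rangle+O_w(NW^{-6/5}).$$

Consider the contribution to $-\frac12\mathbb E\langle g,Js\rangle$ of a site $v$ whose box lies in $\Lambda$. Signs outside the box average to zero, and what remains is bounded by $C_w\ell$. Dropping the separation condition therefore costs $O_w(\ell^5\gamma)=O_w(1/\ell)$. Unrevealed signs then also average to zero, leaving $\mathbb E[w(X)V;\,n_0<\ell]$. By Eq. (11), this equals $\mathbb E[w(X)V]+O_w(\ell^{-1/2})$. The boundary sites form a fraction $O(\ell/L)$.

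Finally, Eq. (11) shows that the invasion from a site at distance $n$ from the boundary is affected by it with probability at most $C/n$. Hence

$$\frac{\mathbb E\,\mathcal F(y)}N=\int w\,\Phi\,dx+O_w\!\left(\frac{\ln L}L\right).$$

Collecting these estimates proves Eq. (13). ∎

#### 3. Screened and unscreened interactions at intermediate times

**Proposition 1.** For small $x>0$,

$$\Phi(x)=\frac{31}{80}-\frac{293}{112}x+\frac{6893}{768}x^2+O(x^3),\tag{15}$$

$$\Psi_d(x)=\frac{J_1}4-\frac{22J_1+14J_{\sqrt2}+7J_2}{16}\,x+O(x^2).\tag{16}$$

The remainder in Eq. (16) is linear in $J$ and bounded by $Cx^2\sup_r|J_r|$.

*Proof of Eq. (15).* By symmetry take $y_0=u>0$, with density $2$ on $(0,\frac12)$, and put $p=1-u$. Call a bond open if its energy is at most $u+x$. Then $X>x$ means that the open cluster of the origin contains no lower site.

Suppose $x<u<\frac12-x$. The other sites of such a cluster must have values in $(u,u+x)$. A perimeter site next to the origin must avoid $(-x,u+x)$. A perimeter site next to a site of value $u+x-z$ must avoid $(-z,u+x)$.

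There are 4 two-site clusters containing the origin. There are also 6 straight and 12 bent three-site clusters, with perimeters 8 and 7. The conditional probability of $X>x$ is thus

$$
\begin{aligned}
&(p-2x)^4+4(p-2x)^3\int_0^x(p-x-z)^3dz+x^2(6p^8+12p^7)+O(x^3)\\
&\quad=p^4+x(4p^6-8p^3)+x^2(24p^2-42p^5+12p^7+6p^8)+O(x^3).
\end{aligned}
$$

Integrating this polynomial over all $u$, with $2\int_{1/2}^1p^ndp=2(1-2^{-n-1})/(n+1)$, gives

$$\frac{31}{80}-\frac{293}{112}x+\frac{3485}{768}x^2 .$$

The two end intervals need corrections. For $u<x$, the true probability is $1-8u+O(x^2)$. It exceeds the polynomial by $4(x-u)+O(x^2)$, which adds $4x^2$.

For $\bar u=\frac12-u<x$, the true probability is $(\frac12-x)^4+4\bar u\,2^{-6}+O(x^2)$. It exceeds the polynomial by $\frac7{16}(x-\bar u)+O(x^2)$, which adds $\frac7{16}x^2$. The total is Eq. (15).

*Proof of Eq. (16).* In a finite sample $\mathcal F$ is Lipschitz. For $k\ne i$, integration over $y_i$ gives

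$$\mathbb E\left[s_k\frac{\partial\mathcal F}{\partial y_i}\right]=2\,\mathbb E\left[s_is_k\mathcal F\ \middle|\ |y_i|=\tfrac12\right].$$

Multiply by $-J_{ik}/2N$ and sum over $i\neq k$. The left side becomes $N^{-1}\sum_v\mathbb E[w(X_v)V_v]$, which tends to $\mathbb E[w(X)V]$ by Eq. (11). For $w$ supported at small positive $x$, the right side is a cluster series that converges uniformly in $L$, as shown below. Hence

$$\Psi_d(x)=-\sum_{i\ne k}J_{ik}\,\mathbb E\left[s_is_k\mathbf 1_{X>x}\ \middle|\ |y_i|=\tfrac12\right].\tag{17}$$

Again take $y_0=u>0$. For $i=0$, the event $X>x$ requires all four neighbors to have values below $-x$. These terms give $4J_1(\frac12-x)^4$.

For $i\ne0$, the sign $s_i$ averages out unless $u>\frac12-x$, an event of probability $2x$. In that case the cluster is positive and its perimeter is negative. Each cluster site other than $0$ and $i$ costs a factor at most $x$. Only $i$ and $k$ in the cluster or its perimeter contribute. The number of clusters grows at most exponentially with their size, so the series converges for small $x$. Clusters with such additional sites give $O(x^2\sup_r|J_r|)$.

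In the remaining terms, $i$ is one of the four neighbors of the origin. There are two cases.

- If $y_i=\frac12$, the cluster is $\{0,i\}$ and its six perimeter sites are negative. The weight is $\frac1{64}+O(x)$, and $\sum_kJ_{ik}s_k$ averages to $-2J_1-2J_{\sqrt2}-J_2$.
- If $y_i=-\frac12$, the cluster is $\{0\}$ and its other three neighbors are negative. The weight is $\frac18+O(x)$, and the sum averages to $J_1-2J_{\sqrt2}-J_2$.

Each case has probability $\frac12$. Their contribution to Eq. (17) is

$$-4x\left[\frac{-2J_1-2J_{\sqrt2}-J_2}{64}-\frac{J_1-2J_{\sqrt2}-J_2}8\right]=\frac{10J_1-14J_{\sqrt2}-7J_2}{16}\,x .$$

Adding $4J_1(\frac12-x)^4$ gives Eq. (16). ∎

The leading law is therefore the same for all $d$. A fraction $31/80$ of the modes is activated, and these modes decay logarithmically with slope $-dS/d\ln t=(293/112)T/W$ at small $x$. Matching the curvature in Eq. (15) to a constant plus a multiple of $t^{-\alpha}$ gives the effective exponent

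$$\alpha=\frac{48251}{7032}\,\frac TW\approx6.86\,\frac TW .\tag{18}$$

The plate lowers $J_r$ by $(r^2+4d^2)^{-1/2}$, an amount that is largest at $r=1$. By linearity,

$$\frac{\Psi_\infty(x)-\Psi_d(x)}W=\frac{1+O(x)}{4W\sqrt{1+4d^2}},\tag{19}$$

uniformly in $d$. By Theorem 2, this is the leading difference between the smoothed unscreened and screened relaxation functions whenever $T\ln(2/T)+W^{-1/17}\ll1/d$. At these times the screened sample has relaxed further.

#### 4. Long times

The slowest modes form a vanishing fraction of the spectrum and are not described by Theorem 2. The next result covers them, and does not require $W$ to be large.

**Theorem 3.** Let $k_n=\sqrt n/L$. For every disorder realization, every stable state and $1\le n<N$,

$$e^{-C\beta W}\frac{k_n^2}{k_n+1/d}\le\lambda_n\le e^{C\beta W}\frac{k_n^2}{k_n+1/d}.\tag{20}$$

Consequently, up to factors between $e^{-C\beta W}$ and $e^{C\beta W}$,

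$$\tau\equiv\frac1{\lambda_1}\sim L+\frac{L^2}d,\qquad S(t)\sim\frac1{t^2}+\frac1{d\,t}\quad(L\to\infty,\ t\ge1).\tag{21}$$

*Proof.* Let $\Delta$ be the nonnegative graph Laplacian of $\Lambda$ with unit conductances. Theorem 1 gives $|\varepsilon_i|\le W+b$. Hence $K$ is comparable to $\Delta$ within factors $e^{\pm C\beta W}$. By Eq. (7) and $G\ge c$, the matrix $H$ is comparable to $G$ within such factors.

The nonzero eigenvalues of $KH$ increase with $K$ and with $H$. They depend only on the quadratic form of $H$ on neutral charge distributions. For neutral $\rho$ supported in $\Lambda$ and $\sigma>0$, we claim that

$$\langle\rho,(\Delta_{\mathbb Z^2}+\sigma)^{-1}\rho\rangle\asymp\langle\rho,(\Delta+\sigma)^{-1}\rho\rangle .\tag{22}$$

Each side is the supremum of $\langle\rho,v\rangle^2/(\|\nabla v\|^2+\sigma\|v\|^2)$, over functions on $\mathbb Z^2$ or on $\Lambda$ respectively. Restriction to $\Lambda$ shows that the left side is at most the right.

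Conversely, $v$ on $\Lambda$ may be taken to have zero mean. Reflect it into the eight adjacent squares. Multiply by a cutoff that equals one on $\Lambda$, vanishes outside these squares, and has gradient $O(1/L)$. By the Poincaré inequality $\|v\|^2\le CL^2\|\nabla v\|^2$, the denominator grows by at most a constant factor. This proves Eq. (22).

Put $\sigma=d^{-2}+z^2$ and integrate over $z>0$. Lemma 1(c) then gives $G\asymp(\Delta+d^{-2})^{-1/2}$ on neutral vectors. The nonzero eigenvalues of $\Delta$ satisfy $\mu_n\asymp n/L^2$. Those of $\Delta(\Delta+d^{-2})^{-1/2}$ are $\mu_n/\sqrt{\mu_n+d^{-2}}$, in the same order. This proves Eq. (20).

Setting $n=1$ gives $\tau$. Since $k^2/(k+1/d)\asymp\min(k,dk^2)$, the estimate for $S$ follows from

$$\int_0^1e^{-t\min(k,dk^2)}\,k\,dk\asymp t^{-2}+(dt)^{-1}\qquad(t\ge1).\qquad∎$$

For $L>d\,e^{C\beta W}$, every stable screened state thus has a longer relaxation time than every stable unscreened state. Combined with Eq. (19), this shows that the two relaxation curves cross. For fixed finite $d$, low enough $T$, strong enough disorder and large enough $L$, the averaged screened curve lies below the unscreened one at some intermediate times and above it at later times.

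## III. DISCUSSION

Theorem 2 derives three numerical observations of Ref. [7] in the strong-disorder limit. The relaxation is logarithmic, its effective exponent decreases with disorder, and screening has little effect on it. The theorem also supplies the coefficients. The effect of the plate is at most of order $1/W$, and Eq. (19) gives its sign and its dependence on distance. This is qualitatively consistent with the experiment of Ref. [2].

The results revise two parts of the picture in Ref. [7]. First, the single-particle DOS does not control the leading effect of screening. At the same resolution, the DOS has no correction of order $1/W$ [Eq. (5)], while the relaxation spectrum does [Eq. (16)]. That correction comes from correlations between the Hartree energies of nearby sites. Through order $x$, it involves only the couplings at distances $1$, $\sqrt2$ and $2$.

Second, the time at which exponential decay begins is not an intrinsic property of this model. It diverges with sample size, and it diverges faster with the plate. An unscreened long-wavelength fluctuation is driven back by its own electric field, at a rate proportional to its wave number. The plate removes this field and leaves diffusion. Theorem 3 guarantees the reversal only for very large samples, so it does not conflict with the data for $L=40$.

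The analysis has limits. It concerns the linearized mean-field dynamics with nearest-neighbor hops and open boundaries. It does not describe the next-nearest-neighbor peaks of Ref. [7], or transitions between metastable states. The smoothing in Theorem 2 does not resolve the early window $T\ln t\lesssim1$, where the Coulomb gap may still matter. The error exponent $1/17$ has not been optimized, and the prefactors in Eq. (21) are only bounded. We therefore claim no quantitative accuracy at the values $W\le6$ simulated in Ref. [7].
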